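\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\HK}{HK}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\lead}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{On the radical and the minimal primes of the Hecke--Kiselman
algebra of an arbitrary oriented graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jacobson radical of the Hecke--Kiselman algebra over a field is
determined for every finite oriented graph, with no assumption of a
polynomial identity. The algebra has finitely many minimal prime
ideals. They are the kernels of explicit matrix representations, and
the radical is their intersection and is nilpotent. For graphs without
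sources and sinks, its nilpotency index is computed. In contrast to
the PI case, the radical need not come from a congruence on the monoid,
and the graphs for which it does are characterized. Semiprime, prime
and primitive Hecke--Kiselman algebras are also classified.
\end{abstract}

\section{Introduction}

Let $K$ be a field and let $\Theta$ be a finite simple oriented graph
with vertex set $V$. The Hecke--Kiselman monoid $\HK_\Theta$ of
Ganyushkin and Mazorchuk \cite{GM} has generating set $V$ and relations
\begin{itemize}
\item[(i)] $x^2=x$ for $x\in V$,
\item[(ii)] $xy=yx$ if $x$ and $y$ are not adjacent,
\item[(iii)] $xyx=yxy=xy$ if there is an arrow $x\to y$.
\end{itemize}
We write $A_\Theta=K[\HK_\Theta]$, and $\J(A_\Theta)$ for its Jacobson
radical. For a congruence $\eta$ on $\HK_\Theta$, let $I(\eta)$ be the
kernel of $A_\Theta\to K[\HK_\Theta/\eta]$. All cycles and paths are
oriented.

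M\k{e}cel and Okni\'nski \cite{MO1} showed that $A_\Theta$ is a
PI-algebra exactly when no two cycles of $\Theta$ are connected by a
path, and that otherwise $\HK_\Theta$ contains a free noncommutative
submonoid. Building on \cite{OW1}, Okni\'nski and Wiertel \cite{OW2}
proved that the algebra of a cycle is semiprime. They deduced that in
the PI case $\J(A_\Theta)$ is generated by the commutators $xy-yx$ of
the arrows $x\to y$ lying on no cycle. Wiertel then described the prime
spectrum for a cycle and the irreducible representations in the PI case
\cite{W1}, and computed the Gelfand--Kirillov dimension \cite{W2}.
Normal forms are available for all $\Theta$ \cite{AD2,MO2}, but we know
of no earlier description of the radical or of the minimal primes
beyond the PI case. Our aim is to give one for every $\Theta$.

A strongly connected component of a graph is \emph{initial} if no arrow
enters it from outside, and \emph{final} if no arrow leaves it. Delete
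from $\Theta$, as long as possible, a vertex having no in-neighbour or
no out-neighbour. What remains is the \emph{core} $\Theta^\circ$, the
largest induced subgraph without such vertices. Let $m$ be the number
of deleted vertices. A \emph{terminal cycle} is an initial or final
component of $\Theta^\circ$ that is a cycle. It is of \emph{type I} if
it is initial and of \emph{type II} otherwise. It is \emph{isolated} if
it is a connected component of $\Theta^\circ$. Let $Z_1,\ldots,Z_r$ be
the terminal cycles, of lengths $n_1,\ldots,n_r$. Their vertices are
called terminal, and $x^-$, $x^+$ denote the predecessor and the
successor of $x$ on its cycle. Put
\[
h=1+\sum_{Z_j\text{ not isolated}}(n_j-2).
\]

For $\kappa=(k_1,\ldots,k_r)$ with $1\leqslant k_j\leqslant n_j-1$, let
$X_\kappa$ be the family of all sets $S$ of terminal vertices with
$|S\cap Z_j|=k_j$ for every $j$. (If $r=0$, there is one $\kappa$, and
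$X_\kappa=\{\emptyset\}$.) We use matrices indexed by $X_\kappa$, with
matrix units $E_{S,T}$. For $x\in Z_j$ set
\[
H_x=\sum_{x\in S,\ x^+\notin S}E_{S,(S\setminus\{x\})\cup\{x^+\}},
\qquad
D_x=\begin{cases}
\sum_{x\notin S}E_{S,S}&\text{if $Z_j$ is of type I,}\\[2pt]
\sum_{x^+\notin S}E_{S,S}&\text{if $Z_j$ is of type II.}
\end{cases}
\]
Given also a function $\epsilon$ from the set of vertices outside the
core to $\{0,1\}$, define
\begin{equation}\label{Phi}
\Phi_{\epsilon,\kappa}(x)=\begin{cases}
D_x+xH_x&\text{if $x$ is terminal,}\\
x\cdot 1&\text{if $x$ is any other vertex of the core,}\\
\epsilon(x)\cdot 1&\text{if $x$ is not in the core.}
\end{cases}
\end{equation}
Our first main result is the following.

\begin{theorem}\label{main}
Let $\Theta$ be any finite simple oriented graph. Then (\ref{Phi})
defines homomorphisms
$\Phi_{\epsilon,\kappa}:A_\Theta\to M_{|X_\kappa|}(A_{\Theta^\circ})$,
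and
\begin{enumerate}
\item $A_\Theta$ has exactly $2^m\prod_{j=1}^r(n_j-1)$ minimal prime
ideals, namely the kernels of the maps $\Phi_{\epsilon,\kappa}$;
\item the factor of $A_\Theta$ by each of them is semiprimitive, and it
is left and right primitive if no terminal cycle is isolated;
\item $\J(A_\Theta)=\bigcap_{\epsilon,\kappa}\ker\Phi_{\epsilon,\kappa}$.
This ideal is nilpotent, of index at least $h$ and at most $2^mh$. In
particular, the index is $h$ if $\Theta=\Theta^\circ$.
\end{enumerate}
\end{theorem}

Let $\Theta'$ be obtained from $\Theta$ by erasing all arrows that are
not in the core, and let $\rho$ be the congruence generated by the
pairs $(xy,yx)$ for the erased arrows $x\to y$. The second result shows
exactly how far a description of the radical by a congruence extends.

\begin{theorem}\label{second}
Let $\Theta$ be any finite simple oriented graph.
\begin{enumerate}
\item $\J(A_\Theta)=I(\eta)$ for some congruence $\eta$ if and only if
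all terminal cycles are isolated. In this case $\J(A_\Theta)=I(\rho)$
and $A_\Theta/\J(A_\Theta)\cong A_{\Theta'}$.
\item $A_\Theta$ is semiprime (equivalently, semiprimitive) if and only
if every initial or final component of $\Theta$ that is a single vertex
or a cycle is a connected component of $\Theta$.
\item $A_\Theta$ is prime (equivalently, left and right primitive) if
and only if no initial or final component of $\Theta$ is a single
vertex or a cycle.
\end{enumerate}
\end{theorem}

In the PI case the core is a disjoint union of cycles, so
Theorem~\ref{second} contains the description of the radical from
\cite{OW2}. Outside that case new behaviour appears. The algebra of a
strongly connected graph other than a vertex or a cycle is primitive.
For two triangles joined by one arrow there are four minimal primes,
all primitive, and the radical has nilpotency index $3$ and comes from
no congruence.

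Several ingredients have predecessors. The removal of sources and sinks
is taken from \cite{OW2}. The matrices $H_x$ give the known particle
representation of the affine nil-Temperley--Lieb algebra \cite{P,BM},
and related actions of the monoid of a cycle were used in
\cite{AD1,OW1,Leb}. Lemma~\ref{rotation} rests on the classical
rotation of Coxeter words, see \cite{EE}. Deducing primitivity from a
large free subalgebra is the strategy of Bell and Pekcagliyan \cite{BP}
for monomial algebras. The main new steps are a method of joining two
normal words (Proposition~\ref{join}), a triangular embedding
(Lemma~\ref{triangular}), and the construction of a word that stops all
cancellations (Lemma~\ref{barrier}).

\section{Some background}

Words are taken over the alphabet $V$, and $|w|_x$ is the number of
occurrences of $x$ in $w$. A \emph{gap} of $x$ in $w$ is the factor
between two consecutive occurrences of $x$. A word is \emph{reduced} if
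every gap of every letter $x$ contains an in-neighbour and an
out-neighbour of $x$. Let $\M$ be the partially commutative monoid
defined by relations (ii) alone. We use the normal form theorem of
Aragona and D'Andrea \cite{AD2}; see \cite{MO2} for the corresponding
Gr\"obner basis.

\begin{theorem}\label{nf}
In $\HK_\Theta$ we have $xux=xu$ if $u$ contains no in-neighbour of
$x$, and $xux=ux$ if $u$ contains no out-neighbour of $x$. These
deletions bring every word to a reduced one. Two reduced words are
equal in $\HK_\Theta$ if and only if they are equal in $\M$.
\end{theorem}

Accordingly, we identify elements of $\HK_\Theta$ with reduced elements
of $\M$, and speak of their length. A word that is not reduced
represents an element shorter than itself.

The following facts about $\M$ are standard \cite{DM}. It is
cancellative. If $p,p'$ are prefixes of the same element and
$|p|_x\leqslant|p'|_x$ for all $x$, then $p$ is a prefix of $p'$. An
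element is determined by its restrictions to the sets $\{x,y\}$, where
$x,y$ are equal or adjacent. Order $\M$ first by length and then
lexicographically by the list of these restrictions, each compared
degree-lexicographically. This total order is strictly compatible with
multiplication. The \emph{leading term} of $0\neq\alpha\in A_\Theta$ is
the largest element of its support. If $v,w$ are the leading terms of
$\alpha,\beta$, then
\begin{equation}\label{leading}
vuw\text{ reduced}\quad\Longrightarrow\quad\alpha u\beta\neq0 .
\end{equation}
Indeed, suppose $v'uw'=vuw$ in $\HK_\Theta$ with $v'\leqslant v$ and
$w'\leqslant w$. Comparing lengths shows that $v'uw'$ is reduced. So
the equality holds in $\M$, whence $v'=v$ and $w'=w$.

\medskip
\emph{From now on, until the proof of Theorem~\ref{main}, we assume
that $\Theta=\Theta^\circ$ is nonempty.} Then every initial or final
component contains a cycle. Choose a shortest cycle in each of them,
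obtaining $Z_1,\ldots,Z_s$, of lengths $n_1,\ldots,n_s$, where the
first $r$ are the terminal cycles. These cycles are disjoint and have
no chords, and we use the notation $x^{\pm}$ on all of them. Let
$\Gamma_0$ be their disjoint union. Every vertex can be reached from
$\Gamma_0$, and $\Gamma_0$ can be reached from every vertex.

A reduced word is \emph{admissible} if every gap of every terminal
letter $x$ contains both $x^-$ and $x^+$. This property, too, depends
only on the class of the word in $\M$. If $pv$ and $vp'$ are reduced
(admissible) and $v$ contains every letter, then $pvp'$ is reduced
(admissible), since each of its gaps is a gap of $pv$ or of $vp'$. We
call this \emph{gluing}.

A \emph{Coxeter word} contains every letter exactly once. Its powers
are admissible. For a word $w$, let $\lambda(w)$ list the letters of
$w$ in the order of their first occurrences, followed by the missing
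letters. Let $\mu(w)$ list the missing letters, followed by the letters
of $w$ in the order of their last occurrences. A gap of $x$ in
$\lambda(w)w$ or in $w\mu(w)$ either is a gap in $w$ or contains all
letters other than $x$. Hence these two words are admissible if $w$ is.

A vertex $x$ of $\Gamma_0$ is \emph{marked} in a Coxeter word $c$ if it
precedes $x^-$ in $c$. The sets of marks that occur on $Z_i$ are
exactly the nonempty proper subsets of $Z_i$, and they can be chosen
independently for different $i$. Let $\nu_i(c)$ be the number of marks
on $Z_i$, and let $S(c)$ be the set of marked terminal vertices.

Elements of the sets $X_\kappa$ are called \emph{states}. For a
terminal letter $x$ write $S\lead{x}T$ if $x\in S$, $x^+\notin S$ and
$T=(S\setminus\{x\})\cup\{x^+\}$. For any other letter write
$S\lead{x}S$. Composing such steps defines $S\lead{w}T$ for words $w$.
Given $w$, each of $S,T$ determines the other.

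\begin{lemma}\label{states}
Let $c,c'$ be Coxeter words.
\begin{enumerate}
\item If $S\lead{w}T$, then every gap of a terminal letter $x$ in $w$
contains $x^-$ and $x^+$. The deletions of Theorem~\ref{nf} remove only
nonterminal letters from $w$, and produce an admissible word $w'$ with
$S\lead{w'}T$.
\item $S(c)\lead{c}S(c)$. If $cuc'$ is admissible, then
$S(c)\lead{u}S(c')$.
\item If $w$ is admissible, then $S\lead{w}T$ for some states $S,T$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a step $x$ the state contains $x^+$ and not $x$. Both conditions
must be reversed before the next step $x$, which requires steps $x^+$
and $x^-$. This gives 1.

Let $p$ contain every letter and let $px$ be admissible. If $x$ is
terminal, then $x^-$ and $x^+$ occur after the last $x$ in $p$. So in
all cases $S(\mu(p))\lead{x}S(\mu(px))$. Applied along the word $cc$,
this gives $S(c)\lead{c}S(c)$. Applied along $cuc'$, it gives
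$S(c)\lead{uc'}S(c')$, and therefore $S(c)\lead{u}S(c')$. Finally,
3 follows from 2, applied to the admissible word
$\lambda(w)\,w\,\mu(\lambda(w)w)$.
\end{proof}

\begin{lemma}\label{rotation}
Let $G$ be a path $y_1\to\cdots\to y_k$ or a cycle, and let $e,e'$ be
Coxeter words of $G$. In the case of a cycle, assume that they have the
same number of marks. Then there is a word $t$ such that in $ete'$
every gap of every letter contains all its neighbours in $G$.
\end{lemma}
\begin{proof}
The required relation between $e$ and $e'$ is reflexive, and it is
transitive by gluing. It holds if $e'$ is a rotation of $e$, since a
suitable word $ete'$ is then a factor of $e^3$. It also holds, with $t$
empty, if $e'$ arises by interchanging two consecutive nonadjacent
letters. So it suffices to show that $e,e'$ are equivalent under
rotations and commutations.

On the path, call $y_i$ marked if $i>1$ and $y_i$ precedes $y_{i-1}$.
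In both cases the marks determine the word up to commutations. A marked
vertex whose successor is unmarked, or does not exist, precedes all its
neighbours. It can be commuted to the front and then rotated to the
end. This moves its mark one step forward, or removes it at the end of
the path. On the path all marks can be removed in this way. On the
cycle these moves and their inverses connect any two sets of marks of
the same size.
\end{proof}

\begin{lemma}\label{ears}
If $c,c'$ are Coxeter words with $\nu_i(c)=\nu_i(c')$ for
$i=1,\ldots,s$, then $cuc'$ is admissible for some word $u$.
\end{lemma}
\begin{proof}
Let $\Gamma\supseteq\Gamma_0$ be a subgraph, not necessarily induced,
in which every vertex has an in-neighbour and an out-neighbour. Let
$d,d'$ be the restrictions of $c,c'$ to $\Gamma$. Call $\Gamma$
\emph{good} if there is a word $u$ over $\Gamma$ such that $dud'$ is
reduced with respect to $\Gamma$ and every gap of each $x\in\Gamma_0$
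in it contains $x^-$ and $x^+$. Concatenating the words given by
Lemma~\ref{rotation} for $Z_1,\ldots,Z_s$ shows that $\Gamma_0$ is
good. It is enough to find a good subgraph containing all vertices.

Suppose that $\Gamma$ is good and misses a vertex. Then there is an
arrow $a\to y_1$ with $a\in\Gamma$ and $y_1\notin\Gamma$. Take a
shortest path $y_1\to\cdots\to y_k\to b$ with $b\in\Gamma$, and adjoin
$a\to y_1\to\cdots\to y_k\to b$ to $\Gamma$. Let $e,e'$ be the
restrictions of $c,c'$ to $\{y_1,\ldots,y_k\}$, and let
$t=t_1\cdots t_l$, with letters $t_j$, be given by
Lemma~\ref{rotation}. Between the restrictions of $c$ and $c'$ to the
enlarged graph insert the word
\[
d\,t_1\,d\,t_2\cdots d\,t_l\,d\,u\,d'.
\]
The resulting word restricts on $\Gamma$ to $d^{\,l+2}u(d')^2$, whose
gaps have the required properties. On $\{y_1,\ldots,y_k\}$ it restricts
to $ete'$. Moreover, every gap of a letter $y_j$ contains a copy of
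$d$, hence contains $a$ and $b$. So the enlarged graph is good, and the
assertion follows by induction.
\end{proof}

\begin{lemma}\label{change}
Let $c$ be a Coxeter word and let $1\leqslant i\leqslant s$. Suppose
that $\nu_i(c)<n_i-1$ and that some arrow enters $Z_i$ from outside.
Then there are a word $u$ and a Coxeter word $c'$ such that $cuc'$ is
reduced, $\nu_i(c')=\nu_i(c)+1$, and $\nu_j(c')=\nu_j(c)$ for
$j\neq i$. If $\nu_i(c)>1$ and some arrow leaves $Z_i$, the same holds
with $\nu_i(c')=\nu_i(c)-1$. In both cases, if $i>r$, then $cuc'$ can
be chosen admissible.
\end{lemma}
\begin{proof}
In a Coxeter word beginning with $xx^+$, where $x\in Z_i$, the vertex
$x$ is marked and the next two vertices of $Z_i$ are not. The marks on
the other $n_i-3$ vertices are arbitrary. So $\nu_i$ can take any value
from $1$ to $n_i-2$ on such words. Interchanging the first two letters
adds the mark $x^+$ and changes no other mark.

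Let $b\in Z_i$ have an in-neighbour outside $Z_i$. Choose a Coxeter
word $c_1=b^-b\,p$ with $\nu_j(c_1)=\nu_j(c)$ for all $j$, and put
$c'=b\,b^-p$. In $c_1c'$ the gap of $b$ is $p$, which contains $b^+$
and an in-neighbour of $b$. The gap of any other letter contains all
remaining letters. Hence $c_1c'$ is reduced, and it is admissible if
$i>r$. By Lemma~\ref{ears} some word $cu_1c_1$ is admissible, and we
glue it to $c_1c'$.

If $a\in Z_i$ has an out-neighbour outside $Z_i$, argue in the same way
with $c_1=a^+a\,p$ and $c'=a\,a^+p$.
\end{proof}

\begin{proposition}\label{join}
Let $v,w$ be admissible words with $S'\lead{v}S$ and $T\lead{w}T'$,
where $S,T$ lie in the same set $X_\kappa$. Then there is a word $u$
such that $S\lead{u}T$ and $vuw$ is admissible.
\end{proposition}
\begin{proof}
Let $d$ and $d'$ be the restrictions to the terminal letters of Coxeter
words with states $S$ and $T$, respectively. Then $S\lead{d}S$ and
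$T\lead{d'}T$, so $vd$ and $d'w$ are admissible by Lemma~\ref{states}.
Put $c=\mu(vd)$ and $c'=\lambda(d'w)$. Then $vdc$ and $c'd'w$ are
admissible, $S(c)=S$ and $S(c')=T$. In particular $\nu_i(c)=\nu_i(c')$
for $i\leqslant r$.

For $i>r$, the chordless cycle $Z_i$ does not contain all vertices of
its strongly connected component, so arrows both enter and leave it.
Repeated use of Lemma~\ref{change}, followed by Lemma~\ref{ears}, gives
an admissible word $cu_0c'$. The word $u=dcu_0c'd'$ has the required
properties, by gluing and Lemma~\ref{states}.
\end{proof}

\section{Main results}

We keep the assumption $\Theta=\Theta^\circ$, and write $A=A_\Theta$
and $\varphi_\kappa$ for $\Phi_{\epsilon,\kappa}$. Reversing words gives
an anti-isomorphism $*$ between $A$ and the algebra of the graph
$\Theta^{\rm op}$ with all arrows reversed. We refer to it as duality.

\begin{lemma}\label{triangular}
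Every $\varphi_\kappa$ is a homomorphism, and the ideal
$N=\bigcap_\kappa\ker\varphi_\kappa$ satisfies $N^h=0$.
\end{lemma}
\begin{proof}
Let $Z$ be a terminal cycle of type I. For matrices indexed by the
nonempty proper subsets of $Z$, put
\[
\psi_Z(x)=\sum_{x\notin S}E_{S,S}
+\sum_{x\in S}xE_{S,(S\setminus\{x\})\cup\{x^+\}}\quad(x\in Z),
\qquad \psi_Z(y)=y\cdot1\quad(y\notin Z).
\]
Thus row $S$ of $\psi_Z(w)$ is found by reading $w$ while updating the
set $S$. A letter of $Z$ outside the current set is skipped. All other
letters are recorded, and their product is the only nonzero entry of
the row.

We check the relations. Those among letters outside $Z$ are clear. Let
$x\in Z$. After reading $x$, the set does not contain $x$ until $x^-$
is read. This gives $\psi_Z(xx)=\psi_Z(x)$, and
$\psi_Z(xyx)=\psi_Z(xy)$ for $x\to y$. If $y\notin Z$, there is no
arrow $y\to x$, and the remaining relation between $x$ and $y$ holds
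entrywise. If $x,y\in Z$ are not adjacent, then $\{x,x^+\}$ and
$\{y,y^+\}$ are disjoint, so the two matrices commute. Finally, let
$y=x^+$ and compare row $S$ for the words $yxy$ and $xy$. If
$y\notin S$, the first $y$ is skipped. If $y\in S$ and $x\notin S$,
both words act as $y$. If $x,y\in S$, both lead to
$(S\setminus\{x,y\})\cup\{y^+\}$, and the recorded words $yxy$ and $xy$
are equal in $A$. So $\psi_Z$ is a homomorphism.

Every reduced word $w$ is an entry of $\psi_Z(w)$. This is clear if $w$
has no letter from $Z$. Otherwise let $x$ be the first such letter, and
start from $Z\setminus\{x^+\}$. Then $x$ is recorded and the set
becomes $Z\setminus\{x\}$. Hence the first occurrence of every letter
of $Z$ is recorded. Every gap of $y\in Z$ contains its only
in-neighbour $y^-$, so by induction all later occurrences are recorded
too. Now take a longest element $w$ in the support of $\alpha\neq0$.
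The nonzero entries of $\psi_Z(w')$ are subwords of $w'$, so the entry
$w$ cannot cancel in $\psi_Z(\alpha)$. Thus $\psi_Z$ is injective.

The size of the set never increases, so $\psi_Z$ is block triangular.
Its diagonal blocks are given by $x\mapsto D_x+xH_x$ on subsets of a
fixed size. If $Z$ is isolated, we replace $\psi_Z$ by its block
diagonal part. This is still injective: the restriction of a reduced
word $w$ to $Z$ is admissible for the graph $Z$, so $w$ is an entry of
some diagonal block by Lemma~\ref{states}, and the same argument
applies.

If $Z$ is of type II, it is of type I in $\Theta^{\rm op}$, where it
gives a map $\psi_Z^{\rm op}$. With $S^-=\{x^-:x\in S\}$, put
\[
\psi_Z(\alpha)_{S,T}=\bigl(\psi_Z^{\rm op}(\alpha^*)_{T^-,S^-}\bigr)^*.
\]
This is an injective homomorphism, triangular in the opposite
direction. Its diagonal blocks are again given by $D_x+xH_x$, now with
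$D_x$ of type II.

Apply $\psi_{Z_1},\ldots,\psi_{Z_r}$ successively, entrywise. We obtain
an embedding $\Psi$ of $A$ in matrices over $A$ indexed by all states,
and its diagonal blocks are the maps $\varphi_\kappa$. Put
\[
\omega(S)=\sum\pm|S\cap Z_j|,
\]
where the sum is over the nonisolated terminal cycles, with sign $+$
for type I and $-$ for type II. Then $\omega$ takes $h$ values. A
nonzero entry of $\Psi(\alpha)$ in a position $(S,T)$ outside the
diagonal blocks satisfies $\omega(T)<\omega(S)$. So the
$\varphi_\kappa$ are homomorphisms, and $\Psi(N)^h=0$.
\end{proof}

\begin{lemma}\label{detect}
\begin{enumerate}
\item If some element $w$ of maximal length in the support of
$\alpha\in A$ is admissible, then $\alpha\notin N$.
\item For every Coxeter word $c$ there is an element $\zeta(c)\in A$,
equal to $\pm c^2$ plus shorter terms, with the following property. If
$S(c)\in X_\kappa$, then $\varphi_\kappa(\zeta(c))=gE_{S(c),S(c)}$ with
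$0\neq g\in A$. Otherwise $\varphi_\kappa(\zeta(c))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a reduced word $w'$, the $(S,T)$ entry of $\varphi_\kappa(w')$ is a
combination of shorter elements, plus $w'$ itself if $S\lead{w'}T$. By
Lemma~\ref{states} we have $S\lead{w}T$ for some $\kappa$ and
$S,T\in X_\kappa$. Then $w$ survives in the $(S,T)$ entry of
$\varphi_\kappa(\alpha)$. This proves 1.

Let $\theta$ be obtained from the product $c$ by replacing $x$ with
$1-x$ for all letters of cycles of type I. Define $\theta'$ in the same
way using the cycles of type II, and put $\zeta(c)=\theta\theta'$.
Under $\varphi_\kappa$, the factor corresponding to a terminal letter
$x$ can be nonzero only in the rows or columns $T$ listed below:
\[
\begin{array}{c|cc}
&\text{type I}&\text{type II}\\ \hline
\text{factor of }\theta&\text{rows with }x\in T&\text{rows with }x^+\notin T\\
\text{factor of }\theta'&\text{columns with }x\notin T&\text{columns with }x^+\in T
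\end{array}
\]
Membership of a terminal vertex $y$ in the state can change only at the
factors corresponding to $y$ and $y^-$. The first of these comes
earlier exactly when $y\in S(c)$. Look at the earlier of the two
factors in $\theta$ and at the later one in $\theta'$. For a nonzero
row $T$ of $\varphi_\kappa(\theta)$ we get
$T\cap Z_j\supseteq S(c)\cap Z_j$ in type I, and the reverse inclusion
in type II. For a nonzero column $T$ of $\varphi_\kappa(\theta')$ we
get $T\cap Z_j\subseteq S(c)\cap Z_j$ in type I, and the reverse
inclusion in type II.

Consequently $\varphi_\kappa(\zeta(c))=0$ unless $S(c)\in X_\kappa$,
and then only the entry $(S(c),S(c))$ can be nonzero. It is nonzero
by~1, because $c^2$ is admissible.
\end{proof}

\begin{proposition}\label{index}
The nilpotency index of $N$ is $h$.
\end{proposition}
\begin{proof}
By Lemma~\ref{triangular} we may assume $h>1$, and it remains to show
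that $N^{h-1}\neq0$. Some arrow leaves each nonisolated cycle of
type~I, and some arrow enters each cycle of type II. Start with a
Coxeter word $c_0$ having $\nu_j=n_j-1$ on the former cycles and
$\nu_j=1$ on the latter. Applying Lemma~\ref{change} $h-1$ times gives
Coxeter words $c_1,\ldots,c_{h-1}$ and reduced words $c_{i-1}u_ic_i$
such that $S(c_{i-1})$ and $S(c_i)$ lie in different sets $X_\kappa$.
By Lemma~\ref{detect}, $\alpha_i=\zeta(c_{i-1})u_i\zeta(c_i)\in N$. Up
to sign and shorter terms, $\alpha_1\cdots\alpha_{h-1}$ equals
\[
(c_0^2u_1c_1^2)(c_1^2u_2c_2^2)\cdots(c_{h-2}^2u_{h-1}c_{h-1}^2).
\]
This word is reduced by gluing, so the product is nonzero.
\end{proof}

Next we study the image of a single map $\varphi_\kappa$. Fix $\kappa$,
and let $B$ be the span of all matrices $wE_{S,T}$ with
$S,T\in X_\kappa$ and $S\lead{w}T$. It is an algebra containing
$\varphi_\kappa(A)$ and all $E_{S,S}$.

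\begin{lemma}\label{prime}
The algebra $B$ is prime, and $\varphi_\kappa(A)$ contains a nonzero
ideal of $B$.
\end{lemma}
\begin{proof}
Any two nonzero ideals of $B$ contain nonzero elements
$\alpha E_{S',S}$ and $\beta E_{T,T'}$, respectively. By
Lemma~\ref{states}, the leading terms of $\alpha,\beta$ are represented
by admissible words $v,w$ with $S'\lead{v}S$ and $T\lead{w}T'$. Take
$u$ as in Proposition~\ref{join}. Then $uE_{S,T}\in B$, and
$\alpha u\beta\neq0$ by (\ref{leading}). Hence $B$ is prime.

For a single step $T\lead{x}T'$ we have
\[
xE_{T,T'}=E_{T,T}\,\varphi_\kappa(a)=\varphi_\kappa(a')\,E_{T',T'},
\]
where $(a,a')$ is $(x,x-1)$ in type I, $(x-1,x)$ in type II, and
$(x,x)$ if $x$ is not terminal. Induction on the length of words gives
$E_{S,S}B=E_{S,S}\varphi_\kappa(A)$ and
$BE_{S,S}=\varphi_\kappa(A)E_{S,S}$ for all $S\in X_\kappa$. By
Lemma~\ref{detect}, $\varphi_\kappa(A)$ contains a nonzero element
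$gE_{S,S}$. It therefore contains $B(gE_{S,S})B$.
\end{proof}

Fix a Coxeter word $c$ with $S=S(c)\in X_\kappa$ such that, for every
$i>r$, the letters of $Z_i$ occur in $c$ in an order
$x,x^+,\ldots,x^-$. Put $\ell=|V|$.

\begin{lemma}\label{barrier}
If $S\lead{v}S$, then $c^\ell vc^\ell$ is equal in $\HK_\Theta$ to an
admissible word of the form $cuc$.
\end{lemma}
\begin{proof}
We make two passes of deletions. First read the word from left to
right. At a given moment call $x$ \emph{active} if no occurrence of $x$
has been kept so far, or if an in-neighbour of $x$ has been kept since
$x$ was last kept. Keep the letter being read if it is active, and
delete it otherwise. By Theorem~\ref{nf} this does not change the
element. The initial factor $c^\ell$ is kept, and by Lemma~\ref{states}
so are all terminal letters. An active letter stays active until it is
read. Hence
\begin{itemize}
\item[($\dagger$)] if an occurrence of $x$ is kept and $x\to y$, then
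the next occurrence of $y$ is kept.
\end{itemize}

Number the copies of $c$ in the final factor $c^\ell$ by
$1,\ldots,\ell$, and let $i>r$. When copy $1$ begins, some letter of
$Z_i$ is active: take one that has never been kept or, if there is
none, the one whose last kept occurrence is earliest. This letter is
kept in copy $1$. By ($\dagger$) and the choice of $c$, all later
letters from $Z_i$ are kept. So all letters of $\Gamma_0$ are kept from
copy $2$ on. If $x$ is kept from copy $j$ on and $x\to y$, then
($\dagger$) shows that $y$ is kept from copy $j+1$ on. Every vertex is
reached from $\Gamma_0$ in at most $\ell-3$ steps, so copy $\ell$ is
kept entirely. We obtain a word $c^\ell v'c$ in which every gap of
every letter contains an in-neighbour of that letter.

Now perform the mirror pass, from right to left, with out-neighbours in
place of in-neighbours. It keeps the final copy of $c$, and by the
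mirror argument it keeps the first copy. The result has the form $cuc$,
and every gap of every letter contains an out-neighbour of that letter.

It remains to see that the second pass preserves the property obtained
in the first. Each deletion replaces a factor $xpx$ by $px$, where $p$
contains neither $x$ nor an out-neighbour of $x$. A gap of $x$ ending
at the deleted letter only becomes larger. If $x\to y$, then $y$ does
not occur in $p$, so a gap of $y$ containing the deleted $x$ also
contains the following $x$. No other gap loses an in-neighbour. Thus
$cuc$ is reduced, and it is admissible by Lemma~\ref{states}.
\end{proof}

\begin{lemma}\label{free}
Suppose that $\Theta$ is connected. Then
\[
F=\{1\}\cup\{cu:\ cuc\text{ is admissible}\}
\]
is a free submonoid of $\M$. If $\Theta$ is not a cycle, then $F$ has
countably infinite rank.
\end{lemma}
\begin{proof}
By gluing, $F$ is a submonoid. For $t\in F$, the element $tc$ is
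admissible and has the prefix $c$. We use Levi's criterion \cite{Levi}:
a monoid with an additive length function, positive on nonidentity
elements, is free provided that $t_1t_2=t_3t_4$ always implies that
$t_3=t_1t$, $t_2=tt_4$ or $t_1=t_3t$, $t_4=tt_2$ for some element $t$.

Let $t_1t_2=t_3t_4$ in $F$. Then $t_1c$ and $t_3c$ are prefixes of the
same element of $\M$. Restrict to two adjacent letters $x,y$. The word
$c$ restricts to $xy$ or $yx$, and two occurrences of such a factor
either coincide or are disjoint. So $|t_3|_x-|t_1|_x$ and
$|t_3|_y-|t_1|_y$ are both zero, both positive or both negative. As
$\Theta$ is connected, the sign is the same for all letters. If it is
zero, then $t_1=t_3$ and $t_2=t_4$. If it is positive, then $t_1c$ is a
prefix of $t_3$, say $t_3=t_1cu$. The word $cuc$ is a factor of $t_3c$,
so $cu\in F$, and $t_2=cut_4$. The negative case is symmetric. Hence
$F$ is free.

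If $\Theta$ is not a cycle, some vertex $y$ lies outside the chordless
cycle $Z_1$. Let $d$ be the restriction of $c$ to $Z_1$. For every
$j\geqslant0$ the word $cd^jc$ is admissible, so $cd^j\in F$. It
contains $y$ only once, while every nonidentity element of $F$ contains
$y$. So all the $cd^j$ are free generators.
\end{proof}

\begin{proposition}\label{image}
The algebra $\varphi_\kappa(A)$ is prime and semiprimitive. If no
terminal cycle is isolated, it is right primitive.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{free} to each connected component of $\Theta$ and the
restriction of $c$ to it. Let $F\subseteq\M$ be the direct product of
the resulting free monoids. Its elements $t$ are admissible and satisfy
$S\lead{t}S$, by Lemma~\ref{states}. Therefore $F$ embeds in
$\HK_\Theta$, and $R=K[F]E_{S,S}$ is a subalgebra of $B$ with identity
$e=E_{S,S}$. It is isomorphic to a tensor product of free algebras, one
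for each component. Put $z=c^\ell e$. If $cuc$ is admissible, then so
is $cucc$, and hence $cuc\in F\setminus\{1\}$. So Lemma~\ref{barrier}
gives
\begin{equation}\label{corner}
zBz\subseteq R,
\end{equation}
and the elements of $zBz$ have zero constant term.

Suppose that $\J(B)\neq0$. Since $B$ is prime, there is a nonzero
$\gamma\in z\J(B)z$. Then
$\delta=\gamma+\gamma(1-\gamma)^{-1}\gamma$ lies in $zBz$, and
$(e-\gamma)(e+\delta)=e$. This is impossible, since leading terms
multiply in $R$ and the leading term of $e-\gamma$ has positive length.
Thus $B$ is semiprimitive.

Assume now that no terminal cycle is isolated. Then all tensor factors
of $R$ are free of countably infinite rank. Such an algebra
$K\langle t_1,t_2,\ldots\rangle$ has a faithful right module on which
it acts densely over $K$. This is well known, and here is a
construction. Take as a basis all pairs $(p,w)$, where $p\geqslant1$
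and $w$ is a word of length at most $p$ in $t_1,\ldots,t_p$. Choose a
sequence $(a_i,b_i)$ in which every pair of basis vectors occurs
infinitely often. For $i\leqslant p$, let $t_i$ send $(p,w)$ to
$(p,wt_i)$ if $|w|<p$, and to $0$ otherwise. For $i>p$, let $t_i$ send
$(p,w)$ to $b_i$ if $(p,w)=a_i$, and to $0$ otherwise. The vectors
$(p,1)$ show that the module is faithful. On any finite set of basis
vectors every matrix unit is realized by some $t_i$, so the action is
dense. A tensor product of faithful dense modules is faithful and
dense. Hence $R$ has a faithful simple right module $U$.

We pass from $R$ to $B$ by the usual Morita context argument,
cf.~\cite{Am}. Put $P=RzB$ and $Q=BzR$, so that $PQ\subseteq R$ by
(\ref{corner}). Let $W$ be the span of the right $R$-linear maps
\[
f_{u,p}:Q\to U,\qquad f_{u,p}(q)=u(pq)\qquad(u\in U,\ p\in P).
\]
It is a right $B$-module under $(fb)(q)=f(bq)$, and
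$f_{u,p}b=f_{u,pb}$. If $Wb=0$, then $PbQ=0$ because $U$ is faithful.
Hence $zBbBz=0$, and $b=0$ because $B$ is prime. So $W$ is faithful,
and in particular nonzero. If $f\in W$ and $f(q)=u\neq0$, then
$f\cdot(qp)=f_{u,p}$ for all $p\in P$. Since $U=uR$ and
$f_{ua,p}=f_{u,ap}$ for $a\in R$, it follows that $fB=W$. So $W$ is
simple.

Finally, write $\bar A=\varphi_\kappa(A)$ and let $I\subseteq\bar A$ be
a nonzero ideal of $B$, as in Lemma~\ref{prime}. For nonzero
$\alpha,\beta\in\bar A$ we have $\alpha I\beta\neq0$, so $\bar A$ is
prime. Next, $\J(\bar A)\cap I=\J(I)=\J(B)\cap I=0$, so $\J(\bar A)=0$.
If $W$ is a faithful simple $B$-module, then $fI=W$ for every nonzero
$f\in W$. Thus $W$ is also a faithful simple $\bar A$-module.
\end{proof}

We now drop the assumption $\Theta=\Theta^\circ$. The symbols
$\varphi_\kappa$, $N$ and $\zeta(c)$, and the notion of an admissible
word, refer to the core. If the core is empty, then
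$A_{\Theta^\circ}=K$, $\varphi_\kappa$ is the identity, $N=0$, and we
take $\zeta(c)=1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Substituting $0$ or $1$ for a generator respects the defining
relations. So every $\epsilon$ gives an epimorphism
$\pi_\epsilon:A_\Theta\to A_{\Theta^\circ}$, and
$\Phi_{\epsilon,\kappa}=\varphi_\kappa\pi_\epsilon$ is a homomorphism.
We regard $A_{\Theta^\circ}$ as a subalgebra of $A_\Theta$, on which
every $\pi_\epsilon$ is the identity.

Put $L=\bigcap_\epsilon\ker\pi_\epsilon$. We show by induction on $m$
that $L^{2^m}=0$, the case $m=0$ being trivial. If $m>0$, some vertex
$x$ has no in-neighbour or no out-neighbour. By Theorem~\ref{nf},
$xA_\Theta(1-x)=0$ or $(1-x)A_\Theta x=0$. The two substitutions for
$x$ map $A_\Theta$ onto the algebra of the graph with $x$ deleted. Their
kernels are generated by $x$ and by $1-x$, so the intersection of these
kernels has square zero. By induction it contains $L^{2^{m-1}}$, and
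the claim follows.

Let $J=\bigcap_{\epsilon,\kappa}\ker\Phi_{\epsilon,\kappa}$. Then
$N\subseteq J$, and $\pi_\epsilon(J)\subseteq N$ for all $\epsilon$. By
Proposition~\ref{index}, $J^{h-1}\neq0$ and $J^h\subseteq L$. So $J$ is
nilpotent, of index between $h$ and $2^mh$. By Proposition~\ref{image},
each $A_\Theta/\ker\Phi_{\epsilon,\kappa}$ is prime and semiprimitive.
Hence $J=\J(A_\Theta)$, and every prime ideal contains one of the
kernels.

Given $(\epsilon,\kappa)$, choose a Coxeter word $c$ of the core with
$S(c)\in X_\kappa$. By Lemma~\ref{detect}, the element
\[
\zeta(c)\prod_{\epsilon(x)=1}x\prod_{\epsilon(x)=0}(1-x)
\]
lies in all the kernels except $\ker\Phi_{\epsilon,\kappa}$. So the
kernels are pairwise incomparable, and they are exactly the minimal
primes. If no terminal cycle is isolated, the corresponding factors are
right primitive by Proposition~\ref{image}. The same hypothesis holds
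for $\Theta^{\rm op}$, so by duality they are also left primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Suppose that all terminal cycles are isolated. Then $h=1$ and $N=0$, so
$\J(A_\Theta)=L$. Clearly $I(\rho)\subseteq L$ and
\[
A_\Theta/I(\rho)\cong A_{\Theta'}\cong
A_{\Theta^\circ}\otimes(K\oplus K)^{\otimes m}.
\]
The maps $\pi_\epsilon$ induce the $2^m$ coordinate projections of this
algebra onto $A_{\Theta^\circ}$. Hence $L=I(\rho)$.

Conversely, suppose that a terminal cycle $Z_j$ is not isolated. By
duality we may assume that it is of type I. Then there is an arrow
$x\to y$ in the core with $x\in Z_j$ and $y\notin Z_j$. Write
$d=xd_1=xx^+\cdots x^-$ for the product of the letters of $Z_j$ in
cyclic order, and consider
\[
\gamma=(1-x)(1-x^-)\,y\,d=yd-xyd_1-x^-yd+xx^-yd .
\]
As in the proof of Lemma~\ref{detect}, a nonzero row $T$ of
$\varphi_\kappa((1-x)(1-x^-))$ must contain $x$ and $x^-$, and a
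nonzero column $T$ of $\varphi_\kappa(d)$ must satisfy
$T\cap Z_j\subseteq\{x\}$. So the first matrix vanishes if $k_j=1$, and
the second vanishes if $k_j\geqslant2$. Therefore
$\gamma\in N\subseteq\J(A_\Theta)$.

The words $yd$, $xyd_1$ and $x^-yd$ are admissible and represent
distinct elements. By Lemma~\ref{detect}, no difference of two of them
lies in $N=\J(A_\Theta)\cap A_{\Theta^\circ}$. If
$\J(A_\Theta)=I(\eta)$, they lie in three different $\eta$-classes. The
fourth term of $\gamma$ can cancel at most one of them in
$K[\HK_\Theta/\eta]$. So $\gamma\notin I(\eta)$, a contradiction. This
proves 1.

Since the radical is nilpotent, $A_\Theta$ is semiprime if and only if
$\J(A_\Theta)=0$. By 1, this happens if and only if all terminal cycles
are isolated and $\rho$ is trivial. Adjacent generators do not commute,
by Theorem~\ref{nf}, so $\rho$ is trivial exactly when all arrows lie
in the core. This means that every vertex with no in-neighbour or no
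out-neighbour is a connected component of $\Theta$. In that case the
terminal cycles are precisely the initial or final components of
$\Theta$ that are cycles. This proves 2.

The condition in 3 says that $m=r=0$. If $A_\Theta$ is prime, it has
only one minimal prime. As all $n_j\geqslant3$, Theorem~\ref{main}
gives $m=r=0$. Conversely, if $m=r=0$, then the only map
$\Phi_{\epsilon,\kappa}$ is the identity, and $A_\Theta$ is left and
right primitive by Theorem~\ref{main}.
\end{proof}

\end{document}
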